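\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\C{\mathbb{C}}
\newcommand\U{\mathcal{U}}
\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\condS{S}

\begin{document}

\title[The extension theorem for $(LB)$-spaces]{A short proof of the extension theorem for $(LB)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of a theorem of Debrouwere and Neyt. Let $Z$ be an $(LB)$-space and let $E$ be locally complete with a fundamental sequence of bounded sets. The theorem asserts that, in four standard cases, an interpolation condition $(\condS)$ on $(E,Z)$ holds precisely when every operator $X \to E$ extends to $Y$, for every exact sequence $0 \to X \to Y \to Z \to 0$ of $(LB)$-spaces. Our proof covers both implications in all four cases and uses no results on derived functors or acyclic spectra. The Mittag-Leffler procedure is carried out by summing a geometric series in a single Banach space.
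\end{abstract}

\maketitle

\section{Introduction}

Whether an operator extends from one $(LB)$-space to a larger one depends on the interplay between the quotient and the target space. Consider an exact sequence of $(LB)$-spaces
\begin{equation}\label{ses}
0 \longrightarrow X \overset{\iota}{\longrightarrow} Y \overset{Q}{\longrightarrow} Z \longrightarrow 0
\end{equation}
and a locally complete space $E$ with a fundamental sequence of bounded sets. One asks whether each $T \in L(X,E)$ is of the form $S \circ \iota$ with $S \in L(Y,E)$. By duality, this question governs the surjectivity of tensorized maps between Fr\'echet-Schwartz spaces.

Vogt \cite{V-Tensor} found sufficient conditions for a positive answer. Building on this and on his study of $\Ext^1$ for Fr\'echet spaces \cite{V-Ext}, Debrouwere and Neyt \cite[Theorem 3.7]{DN} showed that the answer is positive for all sequences \eqref{ses} ending in $Z$ exactly when $(E,Z)$ satisfies a condition $(\condS)$, provided that one of the two spaces is nuclear or a suitable co-echelon space. The precise statement is Theorem \ref{t:main} below. For related splitting theorems, see \cite{BD}, \cite{V-Hilbert}, and \cite[Section 5.2]{W-Book}.

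The proof in \cite{DN}, the only one we know for general $(LB)$-spaces, translates the problem into the vanishing of $\Proj^1 (L(Z_n,E))_{n \in \N}$, where the $Z_n$ are the steps of $Z$. It then draws on four results from the literature: a sufficient condition for $\Proj^1 = 0$ \cite[Theorem 3.2.14]{W-Book}, which goes back to Frerick and Wengenroth \cite{FW} and to Braun and Vogt \cite{BV}; a necessary condition \cite[Lemma 2.3]{V-Topics}; the characterization of acyclic spectra \cite[Theorem 2.7]{W-Acyclic}; and the acyclicity of weakly acyclic spaces $k^1(A)$ \cite[Theorem 5.6]{V-Reg}.

The purpose of this article is to give a shorter proof that assumes none of these results. Besides standard facts on Banach, Hilbert, and locally convex spaces, it needs only Grothendieck's factorization theorem. There are three simplifications.

The first concerns the Mittag-Leffler procedure. Condition $(\condS)$ allows us to choose balls $\U_n \subseteq L(Z_n,E)$ that contain the given data and satisfy
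\[
\U_{n+1} \subseteq \tfrac14 \U_n + \tfrac14 \U_{n+2}.
\]
Since $\frac14 + \frac14 < 1$, one geometric series then yields all the corrections at once (Lemma \ref{l:series}). Only three consecutive steps are ever compared.

The second concerns nuclear $E$, by far the longest case in \cite[Lemma 3.21]{DN}. There, an orthonormal basis of a small step of $E$ is used, and two separate arguments are needed according to whether a density condition holds. We use a basis of the dual of a large step instead. Density then plays no role, and nuclear spaces $E$ are handled together with $k^\infty(A)$. The same coordinates also give the local extensions, so that no pull-back or push-out is needed.

The third concerns necessity. We obtain the small constant in $(\condS)$ directly from the outcome of a Baire argument, by testing it on rank-one operators. For $Z \cong k^1(A)$, Schur's theorem takes the place of the theory of acyclic spectra.

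Section \ref{s:prelim} fixes the notation and constructs the coordinates. The theorem is stated and proved in Section \ref{s:main}.

Several ideas below are not ours. Extending on each step and then correcting is the scheme of \cite{V-Tensor, DN}. Systems that are orthogonal for two norms are used in \cite{V-Ext, DN}; in particular, Lemma \ref{l:coordZ} and its use in Lemma \ref{l:linear} condense cases (c) and (d) of \cite[Lemma 3.21]{DN}. The statement of Lemma \ref{l:series} is a case of the criterion in \cite{FW, BV, W-Book}, and absorbing errors by geometric series is customary in that theory; our contribution there is the short proof. Lemma \ref{l:baire} is the classical category argument behind the theorem of Retakh and Palamodov \cite{R, P}, and Lemma \ref{l:ubp} is a direct version of \cite[Lemma 2.3]{V-Topics} combined with \cite[Lemma 3.20]{DN}. The first half of Lemma \ref{l:null} and the final step of the necessity proof are adapted from \cite[Corollary 3.4 and Proposition 3.2]{DN}.

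\section{Preliminaries}\label{s:prelim}

This section contains our conventions and two lemmas on coordinates.

\subsection{Notation}
We abbreviate locally convex Hausdorff space to lcHs and set $\N = \{0,1,2,\dots\}$. An \emph{operator} is a continuous linear map, and $L(X,Y)$ is the space of operators $X \to Y$. A sequence of operators is \emph{exact} if it is so algebraically. Thus $\iota$ in \eqref{ses} need not be a topological embedding.

By a \emph{disk} in a lcHs $E$ we mean a non-empty, closed, bounded, absolutely convex set. A disk $B$ is the closed unit ball of a norm on its span $E_B$. The space $E$ is \emph{locally complete} if and only if $E_B$ is a Banach space for every disk $B$ \cite[Proposition 5.1.6]{PB}. An increasing sequence of bounded sets is \emph{fundamental} if every bounded set lies in one of its members.

\subsection{Inductive spectra}
An \emph{$(LB)$-space} is a lcHs $Z = \Ind (Z_n)_{n \in \N}$ that is the inductive limit of an increasing sequence of Banach spaces with continuous inclusions. We call this sequence a \emph{spectrum} and its members \emph{steps}. The norm of the $n$th step is written $\|\cdot\|_n$, and $\|f\|_n^*$ is the norm of the restriction of a functional $f$ to that step. After rescaling, we may assume that $\|\cdot\|_{n+1} \leq \frac12 \|\cdot\|_n$; we always do so for the spaces named $Z$ and $E$.

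We use \emph{Grothendieck's factorization theorem} \cite[Theorem 24.33]{MV} in the following form. Let $u : F \to X$ and $u_l : F_l \to X$, $l \in \N$, be operators from Banach spaces into a lcHs with $u(F) \subseteq \bigcup_l u_l(F_l)$. Then $u(F) \subseteq u_l(F_l)$ for some $l$, and $u_l^{-1} \circ u$ is continuous if $u_l$ is injective. In particular, any two spectra of an $(LB)$-space are equivalent: each step of one is continuously included in a step of the other.

\subsection{Sequence spaces and $(LN)$-spaces}
Let $I$ be any set and let $A = (a_n)_{n \in \N}$ be a decreasing sequence of strictly positive weights on $I$. For $p = 1, \infty$, the space $\ell^p(a_n)$ consists of all $c \in \C^I$ with finite norm $\|a_n c\|_{\ell^p(I)}$, and $k^p(A) = \Ind(\ell^p(a_n))_{n \in \N}$. We say that this spectrum is \emph{of type $\ell^p$}.

An \emph{$(LN)$-space} is an $(LB)$-space having a spectrum $(Z_n)_{n \in \N}$ with nuclear inclusions. It also has a spectrum \emph{of Hilbert type}, meaning that the steps are Hilbert spaces and the inclusions have Hilbert-Schmidt norm at most $\frac12$. Indeed, nuclear maps factor through $\ell^2$, so there are Hilbert spaces $Z_n \subseteq H_n \subseteq Z_{n+1}$ with continuous inclusions. The maps $H_{2n} \to H_{2n+2}$ are nuclear, and it remains to rescale. Each of the three types is inherited by subsequences.

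Let $u : H \to \widetilde H$ be an operator between Hilbert spaces with Hilbert-Schmidt norm at most $1$. Its transpose has the same Hilbert-Schmidt norm. The space $H$ has an orthonormal basis whose images under $u$ are pairwise orthogonal (possibly zero), namely a basis of eigenvectors of $u^*u$. Moreover, every orthogonal family $(h_j)_j$ of non-zero vectors in $H$ satisfies
\begin{equation}\label{HS}
\sum_j \frac{\|u h_j\|^2}{\|h_j\|^2} \leq 1 .
\end{equation}

\begin{lemma}\label{l:coordZ}
Let $(Z_n)_{n \in \N}$ be of type $\ell^1$ or of Hilbert type and let $n < k$. There are families $(z_j)_j \subseteq Z_n$ and $(z_j')_j \subseteq Z_k'$ such that $z = \sum_j z_j'(z) z_j$ in $Z_n$ for all $z \in Z_n$, and
\[
\sum_j |z_j'(z)| \, \|z_j\|_{i+1} \leq \|z\|_i, \qquad z \in Z_i, \ i \in \{n,k\}.
\]
\end{lemma}

\begin{proof}
For type $\ell^1$, take the unit vectors and the coordinate functionals. For Hilbert type, take an orthonormal basis $(z_j)_j$ of $Z_n$ that is orthogonal in $Z_k$, and set $z_j'(z) = \langle z, z_j \rangle_k / \|z_j\|_k^2$. On $Z_n$, these are the coefficient functionals of the basis. Hence Bessel's inequality gives $\sum_j |z_j'(z)|^2 \|z_j\|_i^2 \leq \|z\|_i^2$ for both values of $i$. Now use the Cauchy-Schwarz inequality and \eqref{HS} for $Z_i \to Z_{i+1}$.
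\end{proof}

\begin{lemma}\label{l:coordE}
Let $(E_N)_{N \in \N}$ be of type $\ell^\infty$ or of Hilbert type and let $N < K$. There is a family $(e_j')_j \subseteq E_{K+1}'$, separating the points of $E_{K+1}$, with the following property. If $i \in \{N,K\}$, $F$ is a normed space, and $f_j \in F'$ satisfy $\|f_j\| \leq \|e_j'\|_i^*$, then there is $R \in L(F,E_{i+1})$ with $\|R\| \leq 1$ and $e_j' \circ R = f_j$ for all $j$.
\end{lemma}

\begin{proof}
For type $\ell^\infty$, take the coordinate functionals and $Rx = (f_j(x))_j$. For Hilbert type, take an orthonormal basis $(e_j')_j$ of $E_{K+1}'$ whose restrictions are pairwise orthogonal in $E_{N+1}'$. For either value of $i$, the vectors $h_j \in E_{i+1}$ that represent $e_j'$ on $E_{i+1}$ are pairwise orthogonal. If $h_j = 0$, then $f_j = 0$. Summing over the remaining indices, set $Rx = \sum_j f_j(x) h_j / \|h_j\|_{i+1}^2$. By \eqref{HS} for the restriction map $E_{i+1}' \to E_i'$, the series converges and
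\[
\|Rx\|_{i+1}^2 \leq \|x\|^2 \sum_j \left( \frac{\|e_j'\|_i^*}{\|e_j'\|_{i+1}^*} \right)^2 \leq \|x\|^2 .
\]
Orthogonality gives $e_j' \circ R = f_j$.
\end{proof}

\section{The extension theorem}\label{s:main}

In this section, $E$ is a locally complete lcHs with a fundamental sequence $(B_N)_{N \in \N}$ of bounded sets, and $Z = \Ind(Z_n)_{n \in \N}$ is an $(LB)$-space. The letters $B$, $D$, $G$ always stand for disks in $E$. We first state the theorem, and then prove its two implications in Subsections \ref{ss:suff} and \ref{ss:nec}.

\subsection{The condition $(\condS)$}

\begin{definition}[\cite{DN}]
The pair $(E,Z)$ satisfies $(\condS)$ if
\begin{gather*}
\forall n ~ \exists m \geq n ~ \forall k \geq m ~ \exists N ~ \forall M \geq N, \varepsilon > 0 ~ \exists K \geq M, C > 0 ~ \forall z \in Z_n : \\
\|z\|_m B_M \subseteq C \|z\|_k B_K + \varepsilon \|z\|_n B_N .
\end{gather*}
\end{definition}

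This condition is unaffected by a change of fundamental sequence or by passing to an equivalent spectrum. We take the $B_N$ to be disks. Absorbing the constants into the sets, we may rewrite $(\condS)$ as
\begin{equation}\label{S}
\begin{gathered}
\forall n ~ \exists m > n ~ \forall k > m ~ \exists B ~ \forall D ~ \exists G ~ \forall z \in Z_n : \\
\|z\|_m D \subseteq \|z\|_n B + \|z\|_k G .
\end{gathered}
\end{equation}
To get \eqref{S} from $(\condS)$, take $B = B_N$, $B_M \supseteq D$, $\varepsilon = 1$, and $G = CB_K$. For the converse, take $B_N \supseteq B$, $D = \varepsilon^{-1} B_M$, $B_K \supseteq G$, and $C = \varepsilon$. The strict inequalities between the indices make no difference because the norms decrease.

\subsection{Statement of the main result}

\begin{definition}[\cite{DN}]
The space $Z$ is \emph{weakly $E$-acyclic} if, for every exact sequence \eqref{ses} of $(LB)$-spaces and every $T \in L(X,E)$, there is $S \in L(Y,E)$ with $S \circ \iota = T$.
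\end{definition}

\begin{theorem}[{\cite[Theorem 3.7]{DN}}]\label{t:main}
Assume one of the following:
\begin{itemize}
\item[(a)] $E \cong k^\infty(A)$ and $E$ is not normable.
\item[(b)] $E$ is an $(LN)$-space of infinite dimension.
\item[(c)] $Z \cong k^1(A)$.
\item[(d)] $Z$ is an $(LN)$-space.
\end{itemize}
Then $(\condS)$ for $(E,Z)$ is necessary and sufficient for $Z$ to be weakly $E$-acyclic.
\end{theorem}

Both properties hold trivially if $E = \{0\}$, so let $E \neq \{0\}$. In cases (c) and (d), we choose $(Z_n)_{n \in \N}$ of type $\ell^1$ or of Hilbert type. In cases (a) and (b), we choose a spectrum $(E_N)_{N \in \N}$ of $E$ of type $\ell^\infty$ or of Hilbert type, and let $B_N$ be the closed unit ball of $E_N$. These balls are closed in $E$, being defined by coordinate inequalities or weakly compact. They form a fundamental sequence, since $2B_N \subseteq B_{N+1}$ and every disk is bounded in some $E_N$ by the factorization theorem.

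We shall work with the sets
\[
\U_n(B) = \{ T \in L(Z_n,E) \mid Tz \in \|z\|_n B \text{ for all } z \in Z_n \} .
\]
Thus $\U_n(B)$ is the closed unit ball of the Banach space $L(Z_n,E_B)$, and $L(Z_n,E) = \bigcup_N \U_n(B_N)$. We also define
\[
P = \prod_{n \in \N} L(Z_n,E), \qquad \varrho : P \to P, \ (T_n)_{n \in \N} \mapsto (T_{n+1}|_{Z_n})_{n \in \N} .
\]
In the language of \cite{P, W-Book}, surjectivity of $1 - \varrho$ means $\Proj^1 (L(Z_n,E))_{n \in \N} = 0$.

\subsection{Sufficiency of $(\condS)$}\label{ss:suff}

We begin by showing that the decomposition in \eqref{S} can be made linearly.

\begin{lemma}\label{l:linear}
In each of the cases {\rm (a)--(d)}, condition $(\condS)$ implies
\[
\forall n ~ \exists m > n ~ \forall k > m ~ \exists B ~ \forall D ~ \exists G : \quad \U_m(D) \subseteq \U_n(B) + \U_k(G) \ \text{ on } Z_n .
\]
\end{lemma}

\begin{proof}
\emph{Cases} (a) \emph{and} (b). Let $n,m,k,B,D,G$ be as in \eqref{S}. Choose $N$, independently of $D$, with $B \subseteq B_N$, and then $K > N$ with $D \cup G \subseteq B_K$. Take $(e_j')_j$ from Lemma \ref{l:coordE}. For $T \in \U_m(D)$ we have
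\[
|e_j'(Tz)| \leq \|e_j'\|_N^* \|z\|_n + \|e_j'\|_K^* \|z\|_k, \qquad z \in Z_n .
\]
The Hahn-Banach theorem, applied to the diagonal in $Z_n \times Z_k$, gives $f_j \in Z_n'$ and $g_j \in Z_k'$ with $\|f_j\| \leq \|e_j'\|_N^*$, $\|g_j\| \leq \|e_j'\|_K^*$, and $e_j' \circ T = f_j + g_j$ on $Z_n$. Lemma \ref{l:coordE} provides $R \in \U_n(B_{N+1})$ and $S \in \U_k(B_{K+1})$ with $e_j' \circ R = f_j$ and $e_j' \circ S = g_j$. Since the $e_j'$ separate the points of $E_{K+1}$, we get $T = R + S$ on $Z_n$. So the disks $B_{N+1}$ and $B_{K+1}$ are as required.

\emph{Cases} (c) \emph{and} (d). Use \eqref{S} with $n+1$ and $k+1$ in place of $n$ and $k$, and take $(z_j)_j$, $(z_j')_j$ from Lemma \ref{l:coordZ} for $n < k$. For $T \in \U_m(D)$, write $Tz_j = r_j + s_j$ with $r_j \in \|z_j\|_{n+1} B$ and $s_j \in \|z_j\|_{k+1} G$. The series
\[
Rz = \sum_j z_j'(z) r_j \quad (z \in Z_n), \qquad Sz = \sum_j z_j'(z) s_j \quad (z \in Z_k)
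\]
converge absolutely in $E_B$ and $E_G$, respectively. They define $R \in \U_n(B)$ and $S \in \U_k(G)$ with $T = R+S$ on $Z_n$.
\end{proof}

The next lemma is the Mittag-Leffler step. It does not depend on (a)--(d).

\begin{lemma}\label{l:series}
Suppose that for every $n$ there is a disk $B^{(n)}$ such that
\begin{equation}\label{three}
\forall D ~ \exists G : \quad \U_{n+1}(D) \subseteq \U_n(B^{(n)}) + \U_{n+2}(G) \ \text{ on } Z_n .
\end{equation}
Then $1 - \varrho : P \to P$ is surjective.
\end{lemma}

\begin{proof}
Let $T = (T_n)_{n \in \N} \in P$. Choose disks $D_0, D_1, D_2, \dots$ successively, so large that $T_n \in \U_n(D_n)$, $4B^{(n)} \subseteq D_n$, and
\[
\U_{n+1}(D_{n+1}) \subseteq \tfrac14 \U_n(D_n) + \tfrac14 \U_{n+2}(D_{n+2}) \ \text{ on } Z_n .
\]
For the last requirement it suffices that $D_{n+2} \supseteq 4G$, where $G$ corresponds to $D = D_{n+1}$ in \eqref{three}. Let $W \subseteq P$ be the $\ell^\infty$-sum of the Banach spaces $L(Z_n,E_{D_n})$. Then $T \in W$, and for each $t \in W$ there are $r,s \in W$ with
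\[
\varrho t = r + \varrho^2 s, \qquad \|r\|_W, \|s\|_W \leq \tfrac14 \|t\|_W .
\]
Start with $t^{(0)} = T$, choose $r^{(i)}, s^{(i)}$ in this way for $t^{(i)}$, and set $t^{(i+1)} = r^{(i)} + s^{(i)}$. As $\|t^{(i)}\|_W \leq 2^{-i}$, the sums $t = \sum_i t^{(i)}$, $r = \sum_i r^{(i)}$, $s = \sum_i s^{(i)}$ exist in $W$. Convergence in $W$ implies pointwise convergence in $E$ of every component, so $t = T + r + s$ and $\varrho t = r + \varrho^2 s$. Subtracting these identities, we find
\[
T = (1-\varrho) t - (1 - \varrho^2) s = (1-\varrho)(t - s - \varrho s) . \qedhere
\]
\end{proof}

\begin{proposition}\label{p:suff}
In each of the cases {\rm (a)--(d)}, condition $(\condS)$ implies that $Z$ is weakly $E$-acyclic.
\end{proposition}

\begin{proof}
Iterating the map $n \mapsto m$ of Lemma \ref{l:linear} gives a subsequence of $(Z_n)_{n \in \N}$ that satisfies \eqref{three}. We pass to this subsequence, so that $1 - \varrho$ is surjective.

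Let \eqref{ses} be exact and let $T \in L(X,E)$. We identify $X$ with $\ker Q$ as a vector space. By the factorization theorem, any spectrum of $Y$ has a subsequence $(F_n)_{n \in \N}$ with $Z_n \subseteq Q(F_n)$. Then $Y_n = F_n \cap Q^{-1}(Z_n)$ is a Banach space under $\|y\|_{F_n} + \|Qy\|_n$, and $Q : Y_n \to Z_n$ is surjective, hence open. Let $X_n$ be its kernel. The $Y_n$ increase to $Y$, so the factorization theorem shows that $Y = \Ind(Y_n)_{n \in \N}$. Applied to $X_n \to Y$ and the steps of $X$, it also shows that $X_n \to X$ is continuous. Thus $T$ is continuous on $X_n$.

We claim that $T|_{X_n}$ has an extension $S_n \in L(Y_n,E)$. In cases (a) and (b), $T$ maps the unit ball of $X_n$ into some $B_N$. Take $(e_j')_j$ from Lemma \ref{l:coordE} with $K = N+1$, and extend each $e_j' \circ T|_{X_n}$ to a functional on $Y_n$ of norm at most $\|e_j'\|_N^*$. The lemma assembles these functionals into the desired $S_n$. In cases (c) and (d), use Lemma \ref{l:coordZ} with $k = n+1$, and choose $y_j \in Y_{n+1}$ with $Qy_j = z_j$ and $\|y_j\|_{Y_{n+1}} \leq C \|z_j\|_{n+1}$, where $C$ does not depend on $j$. Then $\sigma z = \sum_j z_j'(z) y_j$ defines $\sigma \in L(Z_n,Y_{n+1})$ with $Q \sigma z = z$. Hence $y \mapsto y - \sigma Q y$ is an operator $Y_n \to X_{n+1}$, and we set $S_n y = T(y - \sigma Q y)$.

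Since $S_{n+1} - S_n$ vanishes on $X_n$, it equals $T_n \circ Q$ on $Y_n$ for some $T_n \in L(Z_n,E)$. As $1-\varrho$ is surjective, there are $R_n \in L(Z_n,E)$ with $T_n = R_n - R_{n+1}$ on $Z_n$. Therefore
\[
S_{n+1} + R_{n+1} \circ Q = S_n + R_n \circ Q \quad \text{on } Y_n .
\]
These operators define an element of $L(Y,E)$ that agrees with $T$ on $X$.
\end{proof}

\subsection{Necessity of $(\condS)$}\label{ss:nec}

Weak $E$-acyclicity will be used only through the following consequence.

\begin{lemma}\label{l:baire}
If $Z$ is weakly $E$-acyclic, then for every $n$ there are $m > n$ and $B$ such that
\begin{equation}\label{approx}
L(Z_m,E) \subseteq \U_n(B) + L(Z_k,E) \ \text{ on } Z_n, \qquad \text{for all } k > m .
\end{equation}
\end{lemma}

\begin{proof}
Consider the canonical exact sequence of $(LB)$-spaces
\[
0 \longrightarrow \bigoplus_{i \in \N} Z_i \overset{d}{\longrightarrow} \bigoplus_{i \in \N} Z_i \longrightarrow Z \longrightarrow 0,
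\]
where $d((z_i)_i) = (z_i - z_{i-1})_i$ with $z_{-1} = 0$, and the next map is summation. On $L(\bigoplus_i Z_i, E) = P$, composition with $d$ is the map $1 - \varrho$, which is therefore surjective.

Give $P$ the product of the discrete topologies, which is completely metrizable. The sets $P_N = \{ (1-\varrho)R \mid R \in P, \ R_n \in \U_n(B_N) \}$ cover $P$. By Baire's theorem, there are $N$, $m > n$, and $t \in P$ such that $\overline{P_N}$ contains every element that agrees with $t$ in the components $i < m$.

Let $T \in L(Z_m,E)$ and $k > m$. Let $\widetilde T \in P$ have $m$th component $T$ and all other components zero. Each of $t + \widetilde T$ and $t$ agrees with an element of $P_N$ in the components $i < k$. Subtracting, we obtain $R \in P$ with $R_n \in \U_n(2B_N)$ and $R_i - R_{i+1} = \widetilde T_i$ on $Z_i$ for $i < k$. Summation over $n \leq i < k$ gives $T = R_n - R_k$ on $Z_n$. So we may take $B = 2B_N$.
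\end{proof}

\begin{lemma}\label{l:ubp}
Let $n < m$ and $B$ satisfy \eqref{approx}. For all $k > m$ and all $D$ there are $C > 0$ and $G$ such that
\[
\|z\|_m D \subseteq C \|z\|_n B + \|z\|_k G, \qquad z \in Z_n .
\]
\end{lemma}

\begin{proof}
Otherwise, for every $i \geq 1$ with $D \subseteq B_i$ there are $z_i \in Z_n \setminus \{0\}$ and $e_i \in D$ such that
\[
\|z_i\|_m e_i \notin i V_i, \qquad \text{where } V_i = \|z_i\|_n B + \|z_i\|_k B_i .
\]
Let $p_i$ be the Minkowski functional of $V_i$. Since $\|z_i\|_k D \subseteq V_i$, the seminorms $q_i(T) = p_i(Tz_i)$ are continuous on the Banach space $L(Z_m,E_D)$. By \eqref{approx}, each $T$ satisfies $q_i(T) \leq 1$ for all large $i$. By the Banach-Steinhaus theorem, the $q_i$ are uniformly bounded on $\U_m(D)$. However, if $f_i \in Z_m'$ has norm one and $f_i(z_i) = \|z_i\|_m$, then $T_i = f_i(\cdot) e_i$ belongs to $\U_m(D)$ and $q_i(T_i) \geq i$, a contradiction.
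\end{proof}

To reach \eqref{S}, it remains to remove the constant $C$, which depends on $D$.

\begin{lemma}\label{l:null}
Assume one of {\rm (a)--(d)}. Let $n < m$ and $B$ satisfy \eqref{approx}, and let $k > m$. If $(z_i)_{i \in \N} \subseteq Z_n$ satisfies $\|z_i\|_n \leq 1$ and $\|z_i\|_k \to 0$, then $\|z_i\|_{m+1} \to 0$.
\end{lemma}

\begin{proof}
\emph{Cases} (a) \emph{and} (b). The space $E$ is barrelled and not normable (in case (b) because its bounded sets are relatively compact). Hence $B$ is not absorbing, and we may pick $e \in E \setminus E_B$. Apply Lemma \ref{l:ubp} to a disk containing $e$. If $\|z_i\|_m \geq \delta > 0$ for infinitely many $i$, then $\delta e \in CB + \|z_i\|_k G$ for these $i$. As $B$ is closed, this gives $\delta e \in CB$, which is false. So even $\|z_i\|_m \to 0$.

\emph{Cases} (c) \emph{and} (d). Fix $e \in E$ and $e' \in E'$ with $e'(e) = 1$. For $f \in Z_m'$, decompose $f(\cdot) e$ by \eqref{approx}, evaluate at $z_i$, and apply $e'$. This yields
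\[
\limsup_{i \to \infty} |f(z_i)| \leq \sup_{b \in B} |e'(b)| .
\]
The same finite bound holds for every multiple of $f$, so $z_i \to 0$ weakly in $Z_m$. In case (c) the claim follows from Schur's theorem that weakly null sequences in $\ell^1(I)$ are norm null. In case (d) it follows from the compactness of $Z_m \to Z_{m+1}$.
\end{proof}

We can now complete the proof.

\begin{proof}[Proof of Theorem \ref{t:main}]
Sufficiency is Proposition \ref{p:suff}. Suppose that $Z$ is weakly $E$-acyclic. We verify \eqref{S}. Given $n$, let $m_0$ be the index that Lemma \ref{l:baire} assigns to $n$, and put $l = m_0 + 1$. Let $m > l$ and $B$ be given by the same lemma for $l$. For $k > m$ and any $D$, Lemma \ref{l:ubp} provides $C$ and $G$ with
\[
\|z\|_m D \subseteq C \|z\|_l B + \|z\|_k G, \qquad z \in Z_l .
\]
By Lemma \ref{l:null} for $n < m_0$, there is $\delta > 0$ such that $\|z\|_n = 1$ and $\|z\|_k < \delta$ imply $C\|z\|_l \leq 1$. Let $\|z\|_n = 1$. If $\|z\|_k < \delta$, then $\|z\|_m D \subseteq B + \|z\|_k G$. If $\|z\|_k \geq \delta$, then $\|z\|_m D \subseteq D \subseteq \|z\|_k \delta^{-1} D$. By homogeneity, \eqref{S} holds with $G$ replaced by any disk containing $G \cup \delta^{-1} D$.
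\end{proof}

\begin{remark}
The non-normability of $E$ in (a) and (b) was used only in Lemma \ref{l:null}. Hence the proof of Proposition \ref{p:suff} also covers $E \cong \ell^\infty(I)$, including finite-dimensional $E$. This case is needed for the applications in \cite{DN} and is treated separately there.
\end{remark}

\end{document}
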